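\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\sdn}{\mathord{\Downarrow}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\lcm}{lcm}

\title[Ruitenburg's Theorem for Finitely Presented Algebras]{Ruitenburg's Theorem\\ for Finitely Presented Heyting Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Ruitenburg's Theorem, an intuitionistic substitution that moves one variable is ultimately periodic. For two variables this is false. We determine all formulae $\Phi$ such that the theorem holds, for substitutions moving $x_1,\dots,x_k$, in every stable theory containing $\Phi$. The criterion is decidable. When it is met, the index is linear in the size of the substitution, the period divides a number depending only on $k$, and any finitely many substitutions generate a finite monoid. In the dual form of the theorem, due to Ghilardi and Santocanale, the two-element poset can therefore be replaced by a finite poset $M$ exactly when $M$ has no three-element chain. It also follows that Nelson's logic with strong negation satisfies Ruitenburg's Theorem, with optimal period $12$.
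\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An element $f$ of a monoid is \emph{ultimately periodic} if $f^{N+m}=f^N$ for some $N\geq0$ and $m\geq1$. The least such $N$ and $m$ are its \emph{index} and its \emph{period}. Equivalently, $f$ generates a finite submonoid. As the Burnside problem shows, it is in general much stronger to ask this of several elements at once.

Ruitenburg's Theorem~\cite{Ru} concerns substitutions of the intuitionistic propositional calculus $(IPC)$, up to provable equivalence. If $\sigma$ replaces one variable $x$ by a formula $A$ and fixes the other variables, then $\sigma^{N+2}=\sigma^N$ for some $N$. One can take $N$ linear in the size of $A$ (see also \cite{GGS,Li}). Ghilardi and Santocanale~\cite{GS18} proved the theorem semantically, as a statement about endomorphisms of a product of sheaves $h_L\times h_{\mathbf 2}$ over $h_L$. In~\cite{GS20} they showed that it fails for substitutions moving two variables, and they bounded the periods that do occur in terms of the number of variables.

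There is a wide range between one free variable and two, since several variables may be moved while a hypothesis ties them together. We settle the question for every such hypothesis.

Fix $\ux=x_1,\dots,x_k$, with $k\geq1$, and call all other variables \emph{parameters}. From now on \emph{substitutions fix the parameters}; the formulae $\sigma(x_i)$ are arbitrary. The \emph{size} $|\sigma|$ is the number of distinct subformulae of $\sigma(x_1),\dots,\sigma(x_k)$. A set of formulae $\Gamma$ is \emph{stable} under $\sigma$ if $\Gamma\vdash\sigma(A)$ for all $A\in\Gamma$. Two substitutions $\sigma,\sigma'$ are \emph{equal modulo} $\Gamma$ if $\Gamma\vdash\sigma(x_i)\leftrightarrow\sigma'(x_i)$ for all $i$.

Say that a formula $\Phi(\ux,\uy)$ has \emph{Ruitenburg's property} if each substitution $\sigma$ is ultimately periodic modulo each $\Gamma$ that contains $\Phi$ and is stable under $\sigma$. Here $\sigma$ and $\Gamma$ may involve parameters other than $\uy$. Let $\cB_\Phi$ be the Heyting algebra with generators $\ux,\uy$ and relation $\Phi=\top$. The property clearly fails if a quotient of $\cB_\Phi$ has a proper embedding into itself that fixes $\uy$. Our main result (Theorem~\ref{thm:main}) is that \emph{this is the only obstruction, and its presence is decidable}. In its absence we obtain two stronger conclusions:
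\begin{itemize}
\item modulo $\Gamma$ we have $\sigma^{N+\pi_k}=\sigma^N$, where $N$ is linear in $|\sigma|$ and
\begin{equation}\label{eq:pi}
\pi_k=\prod_{j=1}^k\lcm(1,2,3,\dots,2^j);
\end{equation}
\item any finitely many substitutions under which $\Gamma$ is stable generate a finite monoid modulo $\Gamma$.
\end{itemize}
For $k=1$ and $\Phi=\top$, the first conclusion is Ruitenburg's Theorem. The second then says that finitely many formulae $A_1,\dots,A_r$ have only finitely many inequivalent composites $A_{i_1}(A_{i_2}(\cdots A_{i_m}(x)\cdots))$.

One consequence is that the theorem of~\cite{GS18} extends to $h_L\times h_M$, for all $L$, exactly when the finite poset $M$ has no three-element chain. Another is that \emph{Ruitenburg's Theorem holds in Nelson's logic with strong negation, with optimal period $12$}. Litak~\cite{Li} showed that periodicity fails in many modal and substructural logics. His Open Problem~2 asks for a natural non-Heyting substructural logic which enjoys it without being locally finite. Nelson's logic is such a logic. (It is not square-increasing, a further condition that he suggests tentatively.)

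\emph{Universal models}~\cite{Be,DJ} are our main tool. A point $p$ of the universal model of $\Phi$ has a \emph{cone}, made of the points above $p$ that see nothing incomparable with $p$. Ruitenburg's property turns out to depend only on the shape of the cones. For one variable, a cone has at most two points.

Section~\ref{sec:one} presents the method in the case $k=1$. Cones are introduced in Section~\ref{sec:cones}, and Section~\ref{sec:ladders} finds the shapes that prevent periodicity. In Section~\ref{sec:descents} we show that all other shapes satisfy a uniform chain condition. This condition bounds indexes on finite posets (Section~\ref{sec:finite}) and yields the main theorem (Section~\ref{sec:main}). The two consequences above are derived in Section~\ref{sec:appl}.

\section{The Case of One Variable}\label{sec:one}

The two reductions in this section hold for every $k$. For $k=1$ they leave very little to prove.

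\subsection{From substitutions to orbits}\label{sub:orbits}

Let $H$ be a Heyting algebra in which the parameters have been given values. For $a\in H^k$, write $A(a)$ for the value of a formula $A$ at $\ux=a$. Call $a$ a \emph{solution} if $\Phi(a)=\top$. A substitution acts on $H^k$ by
\[
a\cdot\sigma=\bigl(\sigma(x_1)(a),\dots,\sigma(x_k)(a)\bigr),
\]
so that $A(a\cdot\sigma)=\sigma(A)(a)$. The \emph{orbit} of $a$ under $\sigma_1,\dots,\sigma_r$ is the least set that contains $a$ and is closed under their actions.

Suppose that $\Gamma$ contains $\Phi$ and is stable under $\sigma_1,\dots,\sigma_r$. In the Lindenbaum algebra of $\Gamma$, the orbit of $\ux$ consists of the tuples $\rho(\ux)$, with $\rho$ a composite of the $\sigma_j$. They are solutions, by stability. So the monoid generated by the $\sigma_j$ is finite modulo $\Gamma$ provided that \emph{every orbit consisting of solutions is finite}.

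\subsection{Minimal infinite orbits}

The next lemma imitates the passage to a just infinite quotient in group theory. An algebra $H$ is \emph{well-connected} if $\bot\neq\top$ and $d\vee d'=\top$ implies $d=\top$ or $d'=\top$.

\begin{lemma}\label{lem:minimal}
Let $O\subseteq H^k$ be an infinite orbit under finitely many substitutions, and let $\Sigma$ be a finite set of formulae containing $\ux$. After replacing $H$ by a quotient in which $O$ is still infinite, the following hold for $Z=\{A(a)\mid A\in\Sigma,\ a\in O\}$.
\begin{itemize}
\item[(a)] $H$ is well-connected.
\item[(b)] If $d\neq\top$, only finitely many elements of $Z$ are below $d$.
\item[(c)] If $d\neq\top$, there is $e$ with $d<e<\top$ such that each $z\in Z$ satisfies $d\leq z$ or $z\leq e$.
\end{itemize}
\end{lemma}

\begin{proof}
An orbit is finite iff, for some $m$, each word of length $m$ in the substitutions gives the same tuple as a shorter word. Finiteness is thus witnessed by finitely many equations. By Zorn's Lemma there is a maximal filter modulo which $O$ is infinite, and we divide by it. Now $O$ is finite modulo the filter generated by any $d\neq\top$, so $\{z\wedge d\mid z\in Z\}$ is finite. This gives (b). It also gives (a), because $Z$ is infinite and $d\vee d'=\top$ implies $z=(z\wedge d)\vee(z\wedge d')$.

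For (c), pick $z_0\in Z$ with $z_0\neq\top$ and $z_0\not\leq d$, and put
\[
e=d\vee z_0\vee\bigvee\{d\to z\mid z\in Z,\ d\not\leq z\}.
\]
The join is finite, since $d\to z=d\to(z\wedge d)$. Hence $e\neq\top$ by (a). If $d\not\leq z$, then $z\leq d\to z\leq e$.
\end{proof}

\begin{proposition}
If $k=1$, every orbit under finitely many substitutions is finite.
\end{proposition}

\begin{proof}
Otherwise apply Lemma~\ref{lem:minimal}, with $\Sigma$ consisting of $x$ and the subformulae of the $\sigma_j(x)$. Let $d$ be the join of those values $A(\top)$, $A\in\Sigma$, that differ from $\top$. Then $d\neq\top$. Pick $z_0\in O$ with $z_0\neq\top$ and $z_0\not\leq d$, and let $d'=z_0\vee(z_0\to d)$. We have $d\leq d'<\top$ and $d'\to d=d$.

Let $z\geq d'$. For $b\leq d$ we have $z\to b\leq d\leq z$, and so $z\to b=b$. By induction on $A\in\Sigma$, either $A(z)=A(\top)$, or else $A(z)=z$ and $A(\top)=\top$. (A similar alternative appears in~\cite{Ru}.) Thus $z\cdot\sigma_j$ is $z$ or $\top\cdot\sigma_j$. By (b) and (c), all but finitely many $z\in O$ are above $d'$. Every element of $O$ other than the initial one is $z\cdot\sigma_j$ for some $j$ and some different $z\in O$. So $O$ is finite, a contradiction.
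\end{proof}

\section{Universal Models and Cones}\label{sec:cones}

\emph{A formula $\Phi(\ux,\uy)$ is fixed until the end of Section~\ref{sec:main}.}

As in~\cite{GS18}, truth in Kripke models persists downwards. We write $\dn p=\{q\mid q\leq p\}$ and $\sdn p=\{q\mid q<p\}$, and $\cD(P)$ is the Heyting algebra of downsets of a poset $P$. A map $f:P\to Q$ is \emph{open} if $f(\dn p)=\dn f(p)$ for all $p$. Then $f^{-1}:\cD(Q)\to\cD(P)$ is a Heyting morphism, which is injective if $f$ is onto. The sum $P\oplus Q$ has all of $Q$ above all of $P$, and $\one$ is the one-point poset. The \emph{valuation} of a point is the set of variables true at it.

Let $U$ be the universal model on $\ux,\uy$. Its principal downsets are finite, and its points of each height form a finite computable set. We use the following standard facts; see \cite{Be} or \cite[Section 3]{DJ}.
\begin{itemize}
\item[(U1)] Let $Y$ be a finite downset and $V$ a set of variables true throughout $Y$. There is exactly one point $p$ with valuation $V$ and $\sdn p=Y$, unless $Y$ has a greatest element with valuation $V$, in which case there is none.
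\item[(U2)] Every finite Kripke model has a unique open map to $U$ that preserves valuations.
\item[(U3)] Every finite downset of $U$ is defined by a formula.
\end{itemize}

Let $\Sigma_\Phi$ consist of $\uy$ and the subformulae of $\Phi,\neg x_1,\dots,\neg x_k$. If $p\in U$ forces $\Phi$, its \emph{type} is the set of formulae of $\Sigma_\Phi$ that it forces. Its \emph{cone} $K^p$ is the set of all $q\geq p$ such that
\begin{itemize}
\item[-] $q$ forces $\Phi$, and forces the same parameters as $p$;
\item[-] every point below $q$ is comparable with $p$.
\end{itemize}
Thus $\sdn p\oplus K^p$ is a downset of $U$. When we work inside a cone $K$, downsets are computed in $K$. For a type $\tau$ occurring in $K$, let $K_\tau$ be the downset of the points of $K$ whose type contains $\tau$.

\begin{lemma}\label{lem:join}
Let $X\subseteq K_\tau$ be a finite set that has no greatest element and contains a point of type $\tau$. Then $K$ has a unique point $[X]$ of type $\tau$ with $\sdn[X]=\dn X$.
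\end{lemma}

\begin{proof}
By (U1) there is a unique $q\in U$ whose strict downset is generated by $X$ and whose valuation is the set of variables in $\tau$. Formulae of $\Sigma_\Phi\setminus\tau$ fail at a point of $X$, hence at $q$. Formulae of $\tau$ hold at $q$, by induction. Indeed, an implication $A\to B\in\tau$ holds strictly below $q$; and if $q$ forces $A$, then $A\in\tau$, so $B\in\tau$ and $q$ forces $B$. The other cases are immediate. Hence $q$ has type $\tau$ and lies in $K$.
\end{proof}

A \emph{triple} consists of three pairwise incomparable points of the same type. If $Y$ is a finite antichain of points of type $\tau$, then
\begin{equation}\label{eq:next}
Y^\sharp=\{[X]\mid X\subseteq Y,\ |X|\geq2\}
\end{equation}
is an antichain of $2^{|Y|}-|Y|-1$ such points. This exceeds $|Y|$ when $|Y|\geq3$. As there are finitely many types, \emph{a cone has finite width iff it contains no triple}.

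We now relate cones to arbitrary algebras. For a set $\Theta$ of formulae, the \emph{reduct} $A^\Theta$ is the formula in $\ux$ defined as follows (compare the reduct of~\cite{Fe}). If $A\notin\Theta$ or $A=\bot$, then $A^\Theta=\bot$. For the other members of $\Theta$ put
\[
x_i^\Theta=x_i,\qquad y^\Theta=\top\ \text{ for a parameter $y$},\qquad (A*B)^\Theta=A^\Theta*B^\Theta,
\]
where $*$ is $\wedge$, $\vee$ or $\to$. For a type $T$, let
\[
\Phi_T=\Phi^T\wedge\bigwedge_{x_i\in T}\neg\neg x_i\wedge\bigwedge_{x_i\notin T}\neg x_i.
\]
A tuple $b\in H^k$ is a \emph{germ} if $\Phi_T(b)=\top$ for some type $T$.

\begin{lemma}\label{lem:germ}
Let $p$ have type $T$, let $P$ be a finite poset, and let $b\in\cD(P)^k$ satisfy $\Phi_T(b)=\top$. There is an open map $\kappa:P\to K^p$ such that $b_i=\{q\mid\kappa(q)\models x_i\}$ for all $i$.
\end{lemma}

\begin{proof}
Extend the model $\dn p\subseteq U$ to $\dn p\oplus P$. On $P$, interpret $x_i$ by $b_i$ and give the parameters their truth values at $p$. By induction on $A\in\Sigma_\Phi$, a point of $P$ forces $A$ iff it belongs to $A^T(b)$. Here we use that formulae outside $T$ fail on $P$, and that implications in $T$ hold on $\dn p$. So the new model forces $\Phi$.

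Let $\kappa$ be the map given by (U2). It is the identity on $\dn p$. The minimal points of $P$ have the valuation of $p$, so by (U1) they are sent to $p$. Hence, for $q\in P$, the downset of $\kappa(q)$ in $U$ is $\sdn p\oplus\kappa(P\cap\dn q)$. Thus $\kappa$ restricts to an open map $P\to K^p$.
\end{proof}

Let $\Sigma\supseteq\Sigma_\Phi$ be finite and closed under subformulae, and let $a\in H^k$ be a solution. A \emph{cut} for $a$ is a pair $d<e$ in $H$ such that
\begin{itemize}
\item[-] for each $A\in\Sigma$, either $A(a)\leq d$ or $A(a)\geq e$;
\item[-] each parameter in $\Sigma$ has value $\top$ or a value $\leq d$.
\end{itemize}
The \emph{upper part} $a^+$ is obtained from $a$ by replacing the entries $\leq d$ with $\bot$.

\begin{lemma}\label{lem:cut}
Given a cut for $a$, let $\Theta=\{A\in\Sigma\mid A(a)\geq e\}$. Then $A(a)=A^\Theta(a^+)$ for all $A\in\Theta$, and $a^+$ is a germ.
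\end{lemma}

\begin{proof}
We argue by induction on $A\in\Theta$; variables are clear. If $A$ is a conjunction, both conjuncts are in $\Theta$. If it is a disjunction, one disjunct is in $\Theta$, and a disjunct outside $\Theta$ does not affect the value. Let $A=B\to C$. If $B\in\Theta$, then $C\in\Theta$ and the induction hypothesis applies. If not, then $B(a)\leq e\leq B(a)\to C(a)$, so $A(a)=\top=A^\Theta(a^+)$.

Let $T=\Theta\cap\Sigma_\Phi$, which contains $\Phi$. Since $e\not\leq d$, the formula $\bigwedge T\to\bigvee(\Sigma_\Phi\setminus T)$ is unprovable. So $T$ is a type, by the finite model property and (U2). We have $\Phi^T(a^+)=\Phi(a)=\top$. If $x_i\notin T$, then $a_i^+=\bot$. If $x_i\in T$, then $\neg x_i\notin T$, so $\neg a_i\leq d\leq a_i$ and $\neg a_i=\bot$. Hence $\Phi_T(a^+)=\top$.
\end{proof}

\section{Ladders}\label{sec:ladders}

The \emph{Rieger--Nishimura ladder} is the poset $R=\{r_1,r_2,\dots\}$ in which $r_i<r_j$ iff $i\leq j-2$. Put $R_l=\{r_1,\dots,r_l\}$ for $l\geq0$. A \emph{stack} is a finite, possibly empty, sum of copies of $\one$ and of the two-point antichain $R_2$.

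More generally, a \emph{ladder with threshold $h$} is a poset with an enumeration $w_1,w_2,\dots$ such that
\[
\sdn w_j=\{w_1,\dots,w_{j-2}\}\qquad\text{for all }j>h.
\]
Every proper downset of a ladder is finite. A ladder is \emph{recurrent} if it has the form $D\oplus\one\oplus S\oplus R$, with $D$ finite (possibly empty) and $S$ a stack. A cone is \emph{tame} if it has finite width and none of its downsets is a recurrent ladder.

The first lemma adapts to cones a trichotomy of the kind used by O'Connor~\cite{OC} for join-irreducible formulae. Ladders in universal models are also studied in~\cite{ET}.

\begin{lemma}\label{lem:tri}
Let $\tau$ be a type occurring in a cone $K$. One of the following holds:
\begin{itemize}
\item[(a)] $K$ contains a triple of type $\tau$;
\item[(b)] $K_\tau$ is finite;
\item[(c)] for some finite downset $Y\subseteq K_\tau$ and some $y\in Y$, the set $K_\tau\setminus Y$ has exactly two minimal points $a,b$, both of type $\tau$, with $\sdn a=Y\setminus\{y\}$ and $\sdn b=Y$.
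\end{itemize}
In case (c), $K_\tau$ is a ladder with threshold $|Y|$, and its points beyond the threshold have type $\tau$.
\end{lemma}

\begin{proof}
Assume that (a) and (b) fail. Then
\begin{itemize}
\item[$(*)$] a point $q$ of type $\tau$ is incomparable with at most two points of $K_\tau$.
\end{itemize}
Indeed, three such points $q_i$ would give the triple of the points $[\{q,q_i\}]$. The points of $K_\tau$ above $q$ have type $\tau$. So by $(*)$ there is a finite downset $Y_0\subseteq K_\tau$ outside which all points of $K_\tau$ have type $\tau$.

The set $K_\tau\setminus Y_0$ is not a chain $q_1<q_2<\cdots$. Otherwise $\dn q_i\cap Y_0$ would be eventually constant, giving $\sdn q_{i+1}=\dn q_i$ against (U1). Take incomparable $a,b\in K_\tau\setminus Y_0$ and put $Y=Y_0\cup\sdn a\cup\sdn b$. Then $a,b$ are minimal in $K_\tau\setminus Y$, and there is no third minimal point because (a) fails.

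The sets $\sdn a$ and $\sdn b$ differ by (U1), and each omits at most one point of $Y$ by $(*)$. Say $\sdn a=Y\setminus\{y\}$. If $\sdn b$ omitted $y'\in Y$, then $b$ would be incomparable with $a$, $y'$ and $[\{a,y\}]$. So $\sdn b=Y$, and (c) holds.

Now assume only (c). All points of $K_\tau\setminus Y$ have type $\tau$. Let $Y'=Y\cup\{a\}$. A minimal point of $K_\tau\setminus Y'$ other than $b$ lies above $a$, so its strict downset is $\dn a$ or $Y'$. The first is excluded by (U1). Thus (c) holds for $Y'$, with $a,b,[\{a,y\}]$ in the roles of $y,a,b$. List $Y$ with $y$ last, and continue with the points added as this step is repeated. This enumerates a ladder. A point of $K_\tau$ not on the list would lie above infinitely many listed points, so there is none.
\end{proof}

The next lemma belongs to the known description of the images of $R$ (see~\cite{BBJ}). We include the short proof.

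\begin{lemma}\label{lem:image}
The class of posets $S\oplus R_l\oplus\one$, with $S$ a stack and $l\geq0$, is closed under open images.
\end{lemma}

\begin{proof}
By~\cite{JT}, an open surjection of finite posets is, up to isomorphism, a composite of maps that identify two points $p,q$ with $\sdn p=\sdn q$ or $\sdn p=\dn q$. Such a step turns a stack into a stack. This settles the case $l\leq2$ and the case $p,q\in S$. The remaining pairs are $(r_1,r_2)$, $(r_3,r_1)$ and, if $S$ has a greatest element $s$, also $(r_1,s)$ and $(r_2,s)$. They replace $R_l$ by $\one\oplus R_{l-2}$, $R_2\oplus R_{l-3}$, $R_{l-1}$ and $\one\oplus R_{l-2}$, respectively.
\end{proof}

\begin{lemma}\label{lem:recognize}
Let $W$ be a ladder with threshold $h$, and let $m\geq h+3$. Then $W$ is recurrent iff $\{w_1,\dots,w_m\}$ has the form $D\oplus\one\oplus S\oplus R_l$, with $S$ a stack.
\end{lemma}

\begin{proof}
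Incomparable points lie in the same summand of a sum. So if $W$ is recurrent, all $w_j$ with $j>h$ lie in the summand $R$, and $\{w_1,\dots,w_m\}=\sdn w_{m+2}$ has the stated form.

Conversely, split $S$ into its copies of $\one$ and $R_2$. The last nonempty summand contains $w_m$, hence also $w_{m-1}$ and $w_{m-2}$. It is therefore $R_l$, with $l\geq3$. The maximal point $w_m$ is incomparable with just one of $w_1,\dots,w_{m-1}$, so it is $r_l$. The points $w_{m+j}$ then play the roles of $r_{l+j}$, and $W\cong D\oplus\one\oplus S\oplus R$.
\end{proof}

\begin{proposition}\label{prop:decide}
Given $p$, one can decide whether $K^p$ is tame.
\end{proposition}

\begin{proof}
The type of a point is determined by its valuation and the intersection of the types strictly below it. So, by (U1), the types occurring in $K=K^p$ are obtained from the type of $p$ by a finite saturation. Each alternative of Lemma~\ref{lem:tri} has a finite witness that can be checked; for (b) it is a finite downset whose complement in $K_\tau$ has no minimal point. Search for a witness for each $\tau$.

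If a triple is found, $K$ is not tame. Otherwise $K$ is a finite union of finite sets and ladders $K_\tau$, and has finite width. A downset of $K$ that is a ladder has infinite intersection with some $K_\tau$, and is then equal to it. It remains to test the infinite $K_\tau$ by Lemma~\ref{lem:recognize}.
\end{proof}

\begin{proposition}\label{prop:wild}
If some cone is not tame, then a quotient of $\cB_\Phi$ has an injective endomorphism that fixes $\uy$ and is not surjective.
\end{proposition}

\begin{proof}
Suppose $K^p$ is not tame. We find a downset $W$ of $K^p$ whose proper downsets are finite, together with an open surjection $f:W\to W$ that is not injective. This suffices. By (U3), the algebra $\cD(\sdn p\oplus W)$ is a quotient of $\cB_\Phi$, where $\sdn p$ is taken in $U$. Extend $f$ by the identity on $\sdn p$. Then $f^{-1}$ is injective and not surjective, and it fixes $\uy$ because the parameters are constant on $W$.

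Suppose first that $K^p$ has a downset $W=D\oplus\one\oplus S\oplus R$. Identifying $r_1$ with $r_2$, or with $r_3$, maps $R$ openly onto $\one\oplus R$, or onto $R_2\oplus R$. By iteration, $R$ maps openly onto $\one\oplus S\oplus R$. Let $f$ be this map on $R$, let it collapse $\one\oplus S$ to its least point, and let it fix $D$.

Suppose next that $K^p$ has a triple $p_1,p_2,p_3$, of type $\tau$. Put $G=\dn\{p_1,p_2,p_3\}$. We build a copy of $G$ above any triple $\underline q=(q_1,q_2,q_3)$ of type $\tau$. Let $Y_0=\{q_1,q_2,q_3\}$ and $Y_{i+1}=Y_i^\sharp$, as in~\eqref{eq:next}. Fix $m\geq1$ with $|Y_m|\geq|G|$. Choose distinct points $z_g\in Y_m$ for $g\in G$, with $z_p=[Y_{m-1}]$. We use the same bracket expressions in $q_1,q_2,q_3$ for every $\underline q$. Define recursively
\[
p^*=z_p,\qquad g^*=\bigl[\{z_g\}\cup\{v^*\mid v<g\}\bigr]\quad(g\in G,\ g\neq p).
\]
Inductively, $\dn g^*=\bigcup_{v\leq g}(\{v^*\}\cup\dn z_v)$, and $z_v\leq g^*$ iff $v\leq g$. So the sets in brackets have no greatest element, and $g\mapsto g^*$ is an order embedding. Put
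\[
J(\underline q)=Y_0\cup\dots\cup Y_{m-1}\cup\{z_g,g^*\mid g\in G\}.
\]
The order of $J(\underline q)$ is the subexpression order, so it does not depend on $\underline q$. Its minimal points are the $q_i$. Its maximal points are the $p_i^*$; they form a triple of type $\tau$, and each lies above all the $q_i$. For $w\in J(\underline q)$ we have
\begin{equation}\label{eq:J}
\dn w=\bigl(J(\underline q)\cap\dn w\bigr)\cup\bigcup_{q_i\leq w}\dn q_i.
\end{equation}

Let $J_0=J(p_1,p_2,p_3)$, and let $J_{j+1}$ be built on the maximal points of $J_j$. Then $W=G\cup\bigcup_jJ_j$ is a downset in which each point lies below all but finitely many points. On $G\cup J_0$, let $f$ send each $g^*$ to $g$ and all other points to $p$. On $J_{j+1}$, let $f$ be the canonical isomorphism onto $J_j$. These definitions agree on overlaps. The equality $f(\dn w)=\dn f(w)$ holds on $G\cup J_0$ by the description of $\dn g^*$, and on $J_{j+1}$ by induction and~\eqref{eq:J}. Clearly $f$ is onto and not injective.
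\end{proof}

Tame cones can be infinite. For $m\geq2$, take $\ux=x_1,\dots,x_{m+1}$ and let $\Phi$ be the conjunction of
\[
\neg\neg x_i,\qquad x_i\to x_{m+1},\qquad x_i\wedge x_j\to x_l,\qquad (x_i\to x_j)\to(x_1\vee\dots\vee x_m),
\]
for $i,j,l\leq m$ with $i\neq j$. The points forcing $\Phi$ form the poset $\one\oplus Y\oplus R$, with $Y$ an antichain of $m$ points. This poset is the only infinite cone. It is tame for $m\geq3$, but not for $m=2$.

\section{Descents}\label{sec:descents}

Choose a point $p_T$ of each type $T$, and call the finitely many cones $K^{p_T}$ \emph{selected}. A \emph{descent} in a Heyting algebra is a sequence of pairwise distinct germs $b_0,b_1,\dots$ such that the entries of $b_{t+1}$ lie in the subalgebra generated by the entries of $b_t$. Parameters play no role in this notion.

\begin{proposition}\label{prop:descent}
If the selected cones are tame, there is a number $c$ such that every descent in a well-connected Heyting algebra has at most $c$ terms.
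\end{proposition}

\begin{proof}
Choose $h$ by Lemma~\ref{lem:tri} so that, for every selected cone $K$, each $K_\tau$ either has at most $h$ points, or is a ladder with threshold $h$ whose later points have type $\tau$.

Consider first a descent $b_0,b_1,\dots$ in $\cD(P)$, where $P$ is finite and has a greatest element. Lemma~\ref{lem:germ} gives, for each $b_t$, an open map $\kappa_t$ from $P$ onto a principal downset $X_t$ of a selected cone. The image of the embedding $\kappa_t^{-1}$ contains the entries of all $b_s$ with $s\geq t$. So we may assume that $P=X_0$. Also, if $|X_t|\leq h+3$, there are at most $2^{(h+3)k}$ terms from $b_t$ on.

It remains to count the terms that precede the first such $t$. Let $b_t$ be one of them. Then $P$ and $X_t$ are principal downsets of ladders $W$ and $W'$ as above:
\[
P=\{w_1,\dots,w_{m_0}\}\oplus\{w_{m_0+2}\},\qquad X_t=\{w'_1,\dots,w'_m\}\oplus\{w'_{m+2}\},
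\]
with $m_0,m\geq h+3$. We claim that \emph{for each $o\in\{w'_1,\dots,w'_h\}$, the fibre $\kappa_t^{-1}(o)$ contains at most three points $w_j$ with $j>h$.}

Otherwise it contains $w_i$ and $w_j$ with $h<i\leq j-3$. Every point of $P$ is below $w_j$ or above $w_i$. Hence every point of $X_t$ is comparable with $o$. Let
\[
P'=\{w_s\in P\mid s\geq i\}\cong R_{m_0-i+1}\oplus\one,\qquad X'=\{w\in X_t\mid w\geq o\}.
\]
Map $\one\oplus P'$ to $X'$ by sending the least point to $o$ and $w\in P'$ to $\max(\kappa_t(w),o)$. Since $\kappa_t$ sends $P\setminus P'$ into $\dn o$, this map is open and onto. By Lemma~\ref{lem:image}, $X'\cong S\oplus R_l\oplus\one$ for a stack $S$. As $X'$ has the least element $o$, different from its greatest one, $\{w'_1,\dots,w'_m\}$ has the form required in Lemma~\ref{lem:recognize}. So $W'$ is recurrent, contrary to tameness. This proves the claim.

The valuation of $W'$ is constant beyond the threshold. Hence each entry of $b_t$ is either $P$ or the preimage of a subset of $\{w'_1,\dots,w'_h\}$. In the second case it is a downset with at most $h+3h$ points, so it is contained in $\{w_1,\dots,w_{4h+1}\}$. The whole descent therefore has at most
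\[
c=(2^{4h+1}+1)^k+2^{(h+3)k}
\]
terms.

Finally, suppose that $b_0,\dots,b_c$ is a descent in a well-connected algebra, with $\Phi_{T_t}(b_t)=\top$. There are tuples $\beta_t$ of formulae in $\ux$ such that $b_t=\beta_t(b_0)$ and the entries of $\beta_{t+1}$ are built from those of $\beta_t$ by the connectives. By the finite case, the formula
\[
\bigwedge_{t\leq c}\Phi_{T_t}(\beta_t)\ \to\ \bigvee_{s<t\leq c}\ \bigwedge_{i\leq k}(\beta_{s,i}\leftrightarrow\beta_{t,i})
\]
holds in all finite Kripke models, so it is provable. Evaluating at $b_0$ and using well-connectedness gives $b_s=b_t$ for some $s<t$, a contradiction.
\end{proof}

\section{Periods and Indexes on Finite Posets}\label{sec:finite}

Let $P$ be a finite poset, with the parameters interpreted in $\cD(P)$. Let $\sigma$ be a substitution, and let $u_0,u_1,\dots\in\cD(P)^k$ satisfy $u_{t+1}=u_t\cdot\sigma$. Write $u_t(p)$ for the set of the $x_i$ true at $p$ under $u_t$. On any downset, the restriction of $u_t$ determines that of $u_{t+1}$.

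We first bound the period. Unlike a bound in terms of all the variables, as in~\cite{GS20}, ours counts only the variables that are moved.

\begin{lemma}\label{lem:period}
The period of the sequence $(u_t)$ divides the number $\pi_k$ of~\eqref{eq:pi}. If the entries of each $u_t$ are pairwise disjoint, it divides
\[
\varpi_k=\lcm(k+1,\,2,4,6,\dots,2k).
\]
\end{lemma}

\begin{proof}
We may assume that the sequence is periodic from the start. Let $m(p)$ and $m'(p)$ be the periods of its restrictions to $\dn p$ and $\sdn p$. Then $m'(p)=\lcm\{m(q)\mid q<p\}$ and $m(p)=s\,m'(p)$ for some $s$. For each $t$, the sets
\begin{equation}\label{eq:fibre}
u_{t+i\,m'(p)}(p)\qquad(0\leq i<s)
\end{equation}
are distinct, and are contained in $u_t(q)$ for all $q<p$.

Let $\nu(p)=\min_t|u_t(p)|$. We show by induction that $m(p)$ divides the product of the factors of~\eqref{eq:pi} with $j>\nu(p)$. Put $\nu'=\min_{q<p}\nu(q)$, or $\nu'=k$ if $p$ is minimal. Then $\nu(p)\leq\nu'$, and $m'(p)$ divides the product of the factors with $j>\nu'$. If $s=1$ we are done. Otherwise, for a suitable $t$, the sets~\eqref{eq:fibre} are distinct subsets of a set of size $\nu'$. So $s\leq2^{\nu'}$ and $\nu(p)<\nu'$, which completes the induction.

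In the disjoint case we show by induction that $m(p)$ divides $\varpi_k$. For minimal $p$ we have $m(p)\leq k+1$. Let $p$ be non-minimal with $s>1$. For each $t$, one of the sets~\eqref{eq:fibre} is a singleton, and this singleton equals $u_t(q)$ for all $q<p$. Hence $s=2$, and $m'(p)=m(q)\leq k$ for a minimal $q<p$.
\end{proof}

For the index we follow the induction on ranks in~\cite{GS18}, with a different rank: we count the subformulae that fail in the eventual cycle.

\begin{proposition}\label{prop:index}
Suppose that the selected cones are tame and that every $u_t$ is a solution. Let $c$ be as in Proposition~\ref{prop:descent}, and put $\pi=\pi_k$ and $n=|\Sigma_\Phi|+|\sigma|$. Then $u_{N+\pi}=u_N$ for all $N\geq\pi(2^k+c)(\pi n+1)$.
\end{proposition}

\begin{proof}
Let $\Sigma$ consist of $\Sigma_\Phi$ and the subformulae of the $\sigma(x_i)$. Let $(u^*_t)$ be the $\pi$-periodic sequence that eventually agrees with $(u_t)$. Say that $p$ is \emph{settled at time $t$} if $u_s$ and $u^*_s$ agree on $\dn p$ for all $s\geq t$. This is the case as soon as two of $u_0,\dots,u_t$ agree on $\dn p$. If all $q<p$ are settled at time $t$, then $p$ is settled at time $t+2^k\pi$, because two of the sets $u_{t+i\pi}(p)$ with $0\leq i\leq2^k$ coincide.

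The \emph{rank} of $p$ is the number of pairs $(A,t)$ with $A\in\Sigma$, $0\leq t<\pi$ and $p\notin A(u_t^*)$. It is monotone in $p$ and at most $\pi n$. Put $\theta=\pi(2^k+c)$. It suffices to show, by induction on $r$, that a point $p$ of rank $r$ is settled at time $(r+1)\theta$.

We may assume that $P=\dn p$, so that $\cD(P)$ is well-connected. Let $d$ be the downset of points of rank less than $r$. Let $e$ be $d$ together with the minimal points of $P\setminus d$. All points of $e$ are settled at time $t_0=r\theta+2^k\pi$.

The points outside $d$ have the same rank as $p$, so for $A\in\Sigma$ each $A(u_t^*)$ is $P$ or is contained in $d$. This applies in particular to the parameters in $\Sigma$. For $t\geq t_0$, the downsets $A(u_t)$ and $A(u_t^*)$ agree on $e$, so $A(u_t)$ contains $e$ or is contained in $d$. Thus $d<e$ is a cut for every $u_t$ with $t\geq t_0$.

By Lemma~\ref{lem:cut}, the $u_t^+$ are germs, and the entries of $u_{t+1}^+$ lie in the subalgebra generated by those of $u_t^+$. By Proposition~\ref{prop:descent}, we have $u_s^+=u_{s'}^+$ for two times $s<s'$ among $t_0,t_0+\pi,\dots,t_0+c\pi$. The entries of $u_s$ and $u_{s'}$ contained in $d$ agree too, since the points of $d$ are settled. Hence $u_s=u_{s'}$, and $p$ is settled at time $t_0+c\pi=(r+1)\theta$.
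\end{proof}

\section{Ruitenburg's Property}\label{sec:main}

We now have all the ingredients of the classification.

\begin{theorem}\label{thm:main}
For a formula $\Phi(x_1,\dots,x_k,\uy)$, the following are equivalent.
\begin{itemize}
\item[(i)] $\Phi$ has Ruitenburg's property.
\item[(ii)] There is a constant $C$ such that, whenever $\Gamma$ contains $\Phi$ and is stable under $\sigma$, we have $\sigma^{N+\pi_k}=\sigma^N$ modulo $\Gamma$ for $N=C|\sigma|$.
\item[(iii)] Whenever $\Gamma$ contains $\Phi$ and is stable under $\sigma_1,\dots,\sigma_r$, these substitutions generate a finite monoid modulo $\Gamma$.
\item[(iv)] Every injective endomorphism of a quotient of $\cB_\Phi$ that fixes $\uy$ is surjective.
\item[(v)] All cones of $\Phi$ are tame.
\end{itemize}
Moreover, it is decidable whether $\Phi$ satisfies these conditions.
\end{theorem}

\begin{proof}
Each of (ii) and (iii) implies (i). An endomorphism as in (iv) is induced by a substitution under which the theory of the quotient is stable. An injective ultimately periodic map is bijective, so (i) implies (iv). By Proposition~\ref{prop:wild}, (iv) implies (v).

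We now assume only that the selected cones are tame, and derive (iii) and (ii). This closes the cycle. It also proves decidability, by Proposition~\ref{prop:decide}: the types can be computed because $IPC$ is decidable, and the points $p_T$ can then be found by search.

\smallskip
\emph{Proof of (iii).} By Section~\ref{sub:orbits}, it suffices to rule out an infinite orbit $O\subseteq H^k$ consisting of solutions. Suppose that $O$ is one, with initial tuple $a$. Let $\Sigma$ consist of $\Sigma_\Phi$ and the subformulae of all the $\sigma_j(x_i)$. Pass to the quotient given by Lemma~\ref{lem:minimal}, and let $c$ be as in Proposition~\ref{prop:descent}.

Let $d_0$ be the join of the values other than $\top$ of the parameters in $\Sigma$. Lemma~\ref{lem:minimal} gives $d_0<d_1<\cdots<\top$ such that, for all $j$ and all $z\in Z$, either $d_j\leq z$ or $z\leq d_{j+1}$. Say that $z$ \emph{blocks} $j$ if $z\not\leq d_j$ and $d_{j+1}\not\leq z$. In that case $z\leq d_{j+2}$, so each $z\in Z$ blocks at most two indices. With $m=2|\Sigma|+1$, we obtain:
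\begin{itemize}
\item[$(\dagger)$] for each $a'\in O$, any $m$ consecutive indices include a $j$ such that $d_j<d_{j+1}$ is a cut for $a'$.
\end{itemize}

Let $Z_0$ consist of $\bot$ and the entries of $a$, and define finite sets
\[
Z_{i+1}=Z_i\cup\{A^\Theta(b)\mid A\in\Sigma,\ \Theta\subseteq\Sigma,\ b\in Z_i^k\}.
\]
We show that \emph{if $z$ is an entry of a tuple in $O$ and $z\not\leq d_{(c+1)m}$, then $z\in Z_c$}. With Lemma~\ref{lem:minimal}(b), this makes $O$ finite, a contradiction.

We trace $z$ back along the orbit. The \emph{distance} of $a'\in O$ is the least length of a word in the $\sigma_j$ that carries $a$ to $a'$. If a set $E$ is contained in the set of entries of some tuple of $O$, let $\lambda(E)$ be the least distance of such a tuple. Starting with $E_0=\{z\}$, we construct sets $E_i$ of this kind, no element of $E_i$ being below $d_{(c+1-i)m}$.

Suppose that $i\leq c$ and $\lambda(E_i)>0$. There is $a'\in O$ at distance $\lambda(E_i)-1$ such that all elements of $E_i$ are entries of some $a'\cdot\sigma_l$. By $(\dagger)$, choose a cut $d_j<d_{j+1}$ for $a'$ with
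\[
(c-i)m\leq j<(c+1-i)m.
\]
Let $b_{i+1}$ be the upper part of $a'$, and let $E_{i+1}$ be the set of its entries other than $\bot$. No element of $E_{i+1}$ is below $d_{(c-i)m}$, and $\lambda(E_{i+1})<\lambda(E_i)$. Each element of $E_i$ is a value $A(a')$, with $A\in\Sigma$, that is not below $d_j$. By Lemma~\ref{lem:cut} it equals $A^\Theta(b_{i+1})$ for some $\Theta\subseteq\Sigma$, and $b_{i+1}$ is a germ.

If this step could be carried out for $i=0,\dots,c$, then $b_{c+1},b_c,\dots,b_1$ would be a descent; its terms are distinct because the numbers $\lambda(E_i)$ are. This contradicts Proposition~\ref{prop:descent}. So $\lambda(E_i)=0$ for some $i\leq c$. Then $E_i\subseteq Z_0$, hence $E_{i-1}\subseteq Z_1$, and so on, until $z\in Z_i\subseteq Z_c$.

\smallskip
\emph{Proof of (ii).} By (iii), there are $s<s'$ such that $\Gamma$ proves $\sigma^{s'}(x_i)\leftrightarrow\sigma^s(x_i)$ for all $i$. Let $\Gamma_0$ be the finite set consisting of these equivalences and the formulae $\sigma^t(\Phi)$ with $t<s'$. Then $\Gamma$ proves $\Gamma_0$, and $\Gamma_0$ proves every $\sigma^t(\Phi)$ by replacement of equivalents. Proposition~\ref{prop:index} thus applies to every finite model of $\Gamma_0$. By the finite model property,
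\[
\Gamma_0\vdash\sigma^{N+\pi_k}(x_i)\leftrightarrow\sigma^N(x_i)
\]
for all $i$ and all $N\geq\pi_k(2^k+c)\bigl(\pi_k(|\Sigma_\Phi|+|\sigma|)+1\bigr)$. This bound is at most $C|\sigma|$ for a constant $C$ depending only on $\Phi$.
\end{proof}

Linear growth in (ii) cannot be improved in general, as is known already for $k=1$ (see~\cite{GGS}). For instance, on the chain $\bot=y_0<y_1<\dots<y_m=\top$, the formula $\bigwedge_{i=1}^m(y_i\vee(y_i\to x))$ sends $y_j$ to $y_{j+1}$ for each $j<m$.

\section{Evaluation Sheaves and Nelson's Logic}\label{sec:appl}

For a finite poset $M$, the evaluation sheaf $h_M$ assigns to each finite rooted poset $P$ the set of order-preserving maps $P\to M$. We use the duality of~\cite{GZ}, as stated in \cite[Section 3]{GS18}. Evaluation sheaves, with the natural transformations that have a bounded bisimulation index (b-index), are dual to the Heyting algebras freely generated by finite distributive lattices.

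The dual of $h_M$ has generators $x_m$, for $m\in M$, and is presented by
\[
\Delta_M=\bigvee_m x_m\ \wedge\ \bigwedge_{m,m'}\Bigl((x_m\wedge x_{m'})\leftrightarrow\bigvee_{l\leq m,m'}x_l\Bigr).
\]
Models of $\Delta_M$ are order-preserving maps to $M$, with $x_m$ true where the value is at most $m$. Let $\mathcal E(L,M)$ be the monoid of natural transformations of $h_L\times h_M$ into itself that have a b-index and commute with the projection to $h_L$. Write $\Delta_L$ in parameters and put $\Gamma=\{\Delta_L,\Delta_M\}$. The elements of $\mathcal E(L,M)$ then correspond to the substitutions under which $\Gamma$ is stable, taken modulo $\Gamma$. The main theorem of~\cite{GS18} concerns the two-element chain $M=\mathbf 2$.

\begin{corollary}\label{cor:sheaves}
For a nonempty finite poset $M$, the following are equivalent:
\begin{itemize}
\item[(a)] $M$ has no three-element chain;
\item[(b)] for every finite poset $L$, all finitely generated submonoids of $\mathcal E(L,M)$ are finite;
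\item[(c)] for every finite poset $L$, all elements of $\mathcal E(L,M)$ are ultimately periodic.
\end{itemize}
\end{corollary}

\begin{proof}
Assume (a), and consider a cone $K^p$ of $\Delta_M$. By (U1), its atoms have distinct values in $M$, all strictly above the value of $p$ and hence maximal. A point above an atom has the value of that atom, so it lies above no other atom. A point minimal among those strictly above an atom would then violate (U1). Thus $K^p$ consists of $p$ and its atoms. It is finite, hence tame, and Theorem~\ref{thm:main} gives (b). Clearly (b) implies (c).

If $M$ contains a three-element chain $\mathbf 3$, this chain is a retract of $M$, so $h_{\mathbf 3}$ is a retract of $h_M$. To refute (c), with $L=\one$, it is therefore enough to treat $M=\mathbf 3$. The dual of $h_{\mathbf 3}$ is presented by $x_1\to x_2$. This formula is stable under the substitution
\[
x_1\mapsto x_2,\qquad x_2\mapsto x_2\vee(x_2\to x_1)
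\]
(compare the counterexample of~\cite{GS20}). In $\cD(R)$ it sends $(R_l,R_{l+1})$ to $(R_{l+1},R_{l+2})$, so it is not ultimately periodic.
\end{proof}

For pairwise incompatible variables we can determine the period exactly. Note that $\varpi_1=2$ and $\varpi_2=12$.

\begin{corollary}\label{cor:disjoint}
Let $\Phi=\bigwedge_{i<j\leq k}\neg(x_i\wedge x_j)$. Then $\Phi$ satisfies the conditions of Theorem~\ref{thm:main}, and (ii) holds with $\varpi_k$ in place of $\pi_k$. No smaller period works for all substitutions, whatever index is allowed.
\end{corollary}

\begin{proof}
The valuations allowed by $\Phi$ form a poset without three-element chains, so the cones are finite, as in the previous proof. In the proof of (ii), the period in each finite model divides $\varpi_k$, by Lemma~\ref{lem:period}.

For optimality, $\Phi$ is stable under the substitution
\[
x_1\mapsto\neg(x_1\vee\dots\vee x_k),\qquad x_{i+1}\mapsto x_i\quad(i<k),
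\]
which permutes cyclically the $k+1$ solutions in the two-element algebra. For $1\leq m\leq k$, it is also stable under
\[
x_1\mapsto\neg\neg x_m\wedge(x_m\to y),\qquad x_{i+1}\mapsto x_i\quad(i<m),\qquad x_i\mapsto\bot\quad(i>m).
\]
In the chain $\bot<y<\top$, this takes $(\top,\bot,\dots,\bot)$ to $(y,\bot,\dots,\bot)$ in $m$ steps and back in $m$ more. We obtain a cycle of length $2m$.
\end{proof}

Nelson's logic $N3$ adds a strong negation $\sim$ to $IPC$. It is sound and complete~\cite{Va} for the algebras of pairs $(a,a')\in H^2$ with $a\wedge a'=\bot$, where $H$ is a Heyting algebra and
\begin{align*}
(a,a')\wedge(b,b')&=(a\wedge b,\ a'\vee b'), & (a,a')\vee(b,b')&=(a\vee b,\ a'\wedge b'),\\
(a,a')\to(b,b')&=(a\to b,\ a\wedge b'), & {\sim}(a,a')&=(a',a).
\end{align*}
Falsum is $(\bot,\top)$, and a formula is valid if its first coordinate is always $\top$. Formulae $A,B$ are \emph{strongly equivalent} if $N3$ proves $A\leftrightarrow B$ and ${\sim}A\leftrightarrow{\sim}B$, that is, if they always take the same value. This logic is definitionally equivalent to an axiomatic extension of the substructural logic $FL_{ew}$~\cite{SV}. It is conservative over $IPC$, so it is not locally finite. For a formula $A$, put $A^0=x$ and $A^{i+1}=A(A^i/x)$.

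\begin{corollary}[Ruitenburg's Theorem for $N3$]
For every formula $A$ of $N3$ there is $N$, linear in the size of $A$, such that $A^{N+12}$ and $A^N$ are strongly equivalent. No period smaller than $12$ works for all $A$. Moreover, finitely many formulae have only finitely many composites under substitution for $x$, up to strong equivalence.
\end{corollary}

\begin{proof}
Represent $x$ by a pair $(x_1,x_2)$ and each other variable by a pair of parameters. Let $\Gamma$ say that the two members of each pair are incompatible. The coordinates of $A$ define a substitution of linear size under which $\Gamma$ is stable. So the first and last assertions follow from Corollary~\ref{cor:disjoint} with $k=2$.

Conversely, let $\sigma$ be one of the substitutions in the proof of that corollary, for $k=2$. Obtain $A_i$ from $\sigma(x_i)$ by putting $x$ for $x_1$ and ${\sim}x$ for $x_2$, and let $A=(A_1\vee z)\wedge(A_2\to\bot)$. Give $z$ the value $(\bot,\bot)$ and $y$ the value $(y,\bot)$. Then $A$ acts on pairs exactly as $\sigma$ does. Hence cycles of lengths $3$ and $4$ both occur.
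\end{proof}

Two quantitative questions remain. We have not tried to optimize the constant $C$; for one variable, the constant of~\cite{Ru} is much better than ours. Also, the monoids in Theorem~\ref{thm:main}(iii) can be computed when $\Gamma$ is finite, but our proof gives no explicit bound on their size. We do not know their order of growth, even for $k=1$.

\end{document}
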